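\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{Canonical general covariance for 4-D gravity\\ in the instanton representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we remove the structure functions from the constraint algebra of full vacuum general relativity, near generic data of Petrov type I. On the Ashtekar phase space we construct a local Hamiltonian constraint which differs from the usual one by a multiple of the vector constraint, and which Poisson-commutes with itself off-shell. On a second phase space, with the same constraint surface, local constraints realize the Lie algebra of $SO(3,C)$ gauge transformations and general coordinate transformations of 4-dimensional spacetime. No matter fields or symmetry assumptions are used.
\end{abstract}

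\section{Introduction}

In this paper we give a canonical version of the general covariance of the instanton representation of Plebanski gravity. Ita \cite{ITA} showed that the basic fields of this representation carry an off-shell realization of gauge transformations and spacetime diffeomorphisms. He proposed that the constraints should realize the same algebra through their Poisson brackets. His evidence was a truncated model whose Hamiltonian constraints close among themselves, and whose relation to general relativity he left open. We obtain such a closure, and a canonical realization of the whole algebra, in the untruncated theory. The main tool is that an eigenvalue of the self-dual curvature commutes with itself and has a flow which can be integrated in closed form.

We begin by fixing notation and recalling earlier work. In section 2 we construct an Abelian Hamiltonian constraint on the Ashtekar phase space. In section 3 we realize the four-dimensional algebra. Section 4 relates both results to Einstein's equations and shows that their hypotheses hold generically, and section 5 is a conclusion. Two pieces of linear algebra are left to the appendices.

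\subsection{Setting the stage}

Let $\Sigma$ be an oriented 3-manifold, with all smearing functions of compact support. The fields are an $SO(3,C)$ connection $A^a$, with curvature $F^a={1\over2}\epsilon_{ijk}B^i_a\,dx^j\wedge dx^k$, and a matrix $\Psi_{ae}$. We assume that $\det B\neq0$ and $\det\Psi\neq0$. The densitized triad of \cite{ASH} is then the 2-form \cite{CDJ}
\begin{equation}
E^a=\Psi_{ae}F^e .
\end{equation}
We identify 2-forms with vector densities and 3-forms with scalar densities.\footnote{A dot or a cross acts bilinearly on internal indices and includes the wedge product. Thus $\alpha\cdot\beta=\alpha^a\wedge\beta^a$ and $D\alpha=d\alpha+A\times\alpha$. A quantity is called local if its value at $x$ depends on finitely many derivatives of the fields at $x$. Constant factors in the symplectic form are dropped.} A point of phase space is written $z=(A,E)$, and
\begin{equation}\label{SYMP}
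\Theta=\int E\cdot\delta A,\qquad
\Omega(\delta,\delta')=\int\bigl(\delta E\cdot\delta'A-\delta'E\cdot\delta A\bigr).
\end{equation}
Hamiltonian vector fields and brackets are defined by $\delta f=\Omega(\delta,X_f)$ and $\{f,g\}=X_gf$. The constraints are
\begin{equation}\label{CONS}
G=DE=0,\qquad \Psi_{[ae]}=0,\qquad h=\Lambda+\hbox{tr}\,\Psi^{-1}=0 .
\end{equation}
For a spatial vector field $v$ and a scalar density $N$ we put
\begin{equation}\label{SMEAR}
G[\eta]=\int\eta\cdot G,\quad
V[v]=\int E\cdot L_vA=\int E\cdot i_vF-G[i_vA],\quad
H[N]=\int Nh .
\end{equation}
Then $G[\eta]$ generates $\delta A=-D\eta$ and $V[v]$ generates $L_v$. The term $E\cdot i_vF$ vanishes for all $v$ exactly when $\Psi$ is symmetric. The bracket $\{H[N],H[M]\}$ contains this vector constraint with a field-dependent coefficient \cite{TEITEL}, so the constraints (\ref{SMEAR}) do not form a Lie algebra.

The transformations considered in \cite{ITA} act on spacetime fields by
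\begin{equation}\label{TRANS}
\delta_{(\xi,\eta)}A=L_\xi A-D\eta,\qquad
\delta_{(\xi,\eta)}\Psi=\xi^\mu\partial_\mu\Psi+[\eta,\Psi],
\end{equation}
where an internal vector $\eta$ is identified with the matrix $\eta\times$. They close on the Lie algebra $SO(3,C)*Diff$, whose bracket is
\begin{equation}\label{ALG}
\bigl[(\xi,\eta),(\xi',\eta')\bigr]=\bigl([\xi,\xi'],\ \xi^\mu\partial_\mu\eta'-\xi'^\mu\partial_\mu\eta+\eta\times\eta'\bigr).
\end{equation}
That statement involves no Poisson bracket.

Several partial canonical results are known. Brown and Kucha\v{r} \cite{BK} found a combination of the vacuum constraints which commutes with itself. It is quadratic in the constraints, so its Hamiltonian vector field vanishes on the constraint surface. Kucha\v{r} and Romano \cite{KR} found combinations which are not differentiable there, and Markopoulou \cite{MARK} placed these examples in a general family. Abelianization in the sense of \cite{HT} gives no control of locality in space. With scalar clocks, such as the Weyl scalars of Bergmann and Komar \cite{BERG}, one obtains brackets which are quadratic in the constraints rather than zero \cite{DITT,PSS}. A local Abelian Hamiltonian constraint is available in spherical symmetry \cite{GP}. Isham and Kucha\v{r} \cite{IK} represented spacetime diffeomorphisms by adjoining embedding variables, but the vacuum constraints must then be imposed in addition to the generators. The Lie algebroid and Lie--Rinehart descriptions of \cite{BFW,BSW} reproduce the brackets without being Hamiltonian.

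To our knowledge, no local system of constraints for the full vacuum theory was known which both forms a Lie algebra and generates all gauge directions. We will give two.

\section{Closure of the Hamiltonian constraint}

Call a configuration \emph{admissible} at a point if $\Psi$ is symmetric there, has distinct eigenvalues $\lambda_a$ with orthonormal eigenvectors $n_a$, and these are labelled so that
\begin{equation}\label{ADM}
d\lambda_3\wedge n_1\cdot F\neq0 .
\end{equation}
We work near admissible configurations, without imposing any constraint. Three things are needed: (i) a criterion for a function to commute with itself, (ii) the flow of an eigenvalue, and (iii) an extension of $h$ away from symmetric $\Psi$ which meets the criterion.

\subsection{A criterion for commutation}

Let $\Phi$ be a \emph{symmetric} matrix field. For a vector-valued 1-form $\alpha$, let $Y_\alpha$ be the variation $\delta A=\alpha$, $\delta E=D(\Phi\alpha)$. An integration by parts gives
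\begin{equation}\label{Y}
\Omega(\delta,Y_\alpha)=\int\alpha\cdot\bigl(\delta E-\Phi D\delta A\bigr),
\end{equation}
and hence $\Omega(Y_\alpha,Y_{\alpha'})=\int D\Phi_{ab}\wedge\alpha^a\wedge\alpha'^b$. Since $\alpha^a\wedge\alpha^b$ is antisymmetric in $a$ and $b$, it follows that
\begin{equation}\label{CRIT}
\Omega(Y_{N\alpha},Y_{M\alpha})=0\qquad\hbox{for all }N,M .
\end{equation}
The variation of $H[N]$ has the form of the right side of (\ref{Y}) with $\Phi=\Psi$. The criterion fails for $h$ only because $\Psi$ is not symmetric off-shell.

\subsection{The flow of an eigenvalue}

Let $T$ be a simple root of $\det(E-tB)$, namely the eigenvalue of $\Psi$ near $\lambda_3$. Define
\begin{equation}
W=E-TF,\qquad
\sigma^a_i={1\over2}\epsilon^{abc}\epsilon_{ijk}W^j_bW^k_c,\qquad
k_a=-W^i_a\partial_iT .
\end{equation}
The matrix $W$ has rank two. Its cofactor matrix therefore factorizes as $\sigma=l\,\theta$, with $l$ an internal vector, $\theta$ a 1-form and $l\cdot W=0$. Near an admissible configuration we may take $l\cdot l=1$. The density $\rho=\sigma\cdot F$ equals $-\partial_t\det(E-tB)$ at $t=T$, so it does not vanish. Varying $\det W=0$ gives
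\begin{equation}
\rho\,\delta T=\sigma\cdot\bigl(\delta E-TD\delta A\bigr).
\end{equation}
The Hamiltonian vector field of $T[m]=\int mT$ is thus $Y_{m\sigma/\rho}$, with $\Phi$ equal to $T$ times the unit matrix. By (\ref{CRIT}),
\begin{equation}\label{TT}
\{T[m],T[m']\}=0 .
\end{equation}

To integrate this vector field, contract two epsilon symbols to obtain
\begin{equation}\label{KEY}
\epsilon^{ijk}\partial_jT\,\sigma^a_k=\epsilon^{abc}W^i_b\,W^j_c\partial_jT,
\qquad\hbox{that is,}\qquad dT\wedge\sigma=k\times W .
\end{equation}
For a scalar density $\psi$ of weight $-1$, define $z_\psi=(A_\psi,E_\psi)$ by
\begin{equation}\label{FLOW}
O_\psi=e^{\psi k\times},\quad
\beta_\psi=\int_0^\psi O_s\sigma\,ds,\quad
A_\psi=A+\beta_\psi,\quad
E_\psi=E+D(T\beta_\psi).
\end{equation}
The integral is taken at each point separately. The form $\beta_\psi$ is an internal vector times $\theta$, so $\beta_\psi\times\beta_\psi=0$ and $F_\psi=F+D\beta_\psi$. Using (\ref{KEY}) we find
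\begin{equation}\label{ROT}
E_\psi-TF_\psi=W+dT\wedge\beta_\psi=W+\int_0^\psi\partial_sO_s\,W\,ds=O_\psi W .
\end{equation}
Hence $T$ is still a root at $z_\psi$, the cofactor matrix there is $O_\psi\sigma$, and $k$ is unchanged. Since $\beta_\chi+O_\chi\beta_\psi=\beta_{\chi+\psi}$, we have the group law
\begin{equation}\label{GROUP}
(z_\chi)_\psi=z_{\chi+\psi}.
\end{equation}
Derivatives of $\psi$ enter the curvature in only one place:
\begin{equation}\label{DPSI}
F_\psi=d\psi\wedge O_\psi\sigma+(\hbox{terms containing no derivative of }\psi).
\end{equation}
In particular $\rho_\psi=(O_\psi\sigma)\cdot F_\psi$ contains no derivative of $\psi$, and $T$ remains simple for small $\psi$. Finally, (\ref{FLOW}) and (\ref{GROUP}) show that
\begin{equation}\label{TANG}
{d\over d\epsilon}\,z_{\psi+\epsilon\chi}\Big|_{\epsilon=0}=X_{T[\chi\rho_\psi]}\quad\hbox{at }z_\psi .
\end{equation}
For small $m$, the time-one flow of $T[m]$ is therefore the local map $z\mapsto z_\psi$, where $\psi$ solves the pointwise equation $\int_0^\psi\rho_s\,ds=m$.

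\subsection{The new constraint}

Given $z$, we look for a density $\psi$, an orthonormal frame $n_a$ and scalars $\hat\lambda_a$ such that
\begin{equation}\label{SEVEN}
\begin{aligned}
n_3\cdot(E_\psi-\hat\lambda_3F_\psi)&=0,\\
n_2\cdot(E_\psi-\hat\lambda_2F_\psi)&=0,\\
dT\wedge n_1\cdot(E_\psi-\hat\lambda_1F_\psi)&=0 .
\end{aligned}
\end{equation}
These are seven equations in seven unknowns. By (\ref{ROT}), the first line is solved by $\hat\lambda_3=T$ and $n_3=O_\psi l$, and we make this choice. Then $n_1$ and $n_2$ are orthogonal to $O_\psi\sigma$. By (\ref{ROT}) and (\ref{DPSI}), the remaining four equations contain \emph{no derivative of any unknown}. They are pointwise equations for $\psi$, $\hat\lambda_1$, $\hat\lambda_2$ and one angle. At an admissible point they are solved by $\psi=0$, the eigenvectors of $\Psi$, and $\hat\lambda_a=\lambda_a$.

Let us vary (\ref{SEVEN}) about any solution with $\psi\equiv0$. There
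\[
\delta(A_\psi)=\delta A+\delta\psi\,\sigma,\qquad
\delta(E_\psi)=\delta E+D(T\delta\psi\,\sigma).
\]
The derivative of $\delta\psi$ occurs multiplied by $(T-\hat\lambda_a)\,n_a\cdot\sigma$, which vanishes for each $a$. Put $r_{ab}=\delta n_a\cdot n_b=-r_{ba}$ and, with no sum on $a$,
\begin{align}
Z_a&=n_a\cdot\bigl(\delta E-\hat\lambda_aD\delta A\bigr),\nonumber\\
S_a&=n_a\cdot\bigl(dT\wedge\sigma+(T-\hat\lambda_a)D\sigma\bigr),\label{DEFS}\\
J_a&=\delta\psi\,S_a+\sum_br_{ab}\,n_b\cdot(E-\hat\lambda_aF)-\delta\hat\lambda_a\,n_a\cdot F .\nonumber
\end{align}
The varied equations are
\begin{equation}\label{LIN}
\begin{gathered}
J_3=-Z_3,\qquad J_2=-Z_2,\\
dT\wedge J_1=-dT\wedge Z_1-d\delta T\wedge n_1\cdot(E-\hat\lambda_1F).
\end{gathered}
\end{equation}
The left sides are a $7\times7$ matrix applied to $(\delta\psi,r_{ab},\delta\hat\lambda_a)$. In Appendix A we show that this matrix is invertible at admissible points, and so it is invertible nearby.

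A null vector of the Jacobian of the four pointwise equations, completed by $\delta\hat\lambda_3=0$ and $\delta n_3=\delta\psi\,k\times l$, would be a null vector of this matrix. The implicit function theorem therefore gives a unique solution near the admissible one. It is an analytic function of $A$ and of the derivatives of $E$ and $B$ up to second order. We define
\begin{equation}\label{HHAT}
\hat h=\Lambda+{1\over\hat\lambda_1}+{1\over\hat\lambda_2}+{1\over\hat\lambda_3},\qquad
\hat H[N]=\int N\hat h .
\end{equation}
Equations (\ref{SEVEN}) are covariant, so by uniqueness $\hat h$ is a gauge-invariant spatial scalar. It equals $h$ at every point where $\Psi$ is symmetric. Taylor's formula in the three variables $\Psi_{[ae]}$ then gives
\begin{equation}\label{EQUIV}
\hat h=h+u^{ae}\Psi_{[ae]}
\end{equation}
with local analytic coefficients $u^{ae}$. Replacing $h$ by $\hat h$ is thus an invertible, pointwise change of basis of the constraints.

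\subsection{The bracket}

First, $\hat h$ is constant along the flows of $T$. Indeed, if $\psi$ solves (\ref{SEVEN}) for $z$, then by (\ref{GROUP}) $\psi-\chi$ solves it for $z_\chi$, with the same $\hat\lambda_a$. By (\ref{TANG}),
\begin{equation}\label{HT}
\{\hat H[N],T[m]\}=0\qquad\hbox{for all }N,m .
\end{equation}

Next, consider a point of phase space at which the solution has $\psi\equiv0$. Solving (\ref{LIN}) expresses $\delta\hat h$ as a pointwise linear combination of the components of the $Z_a$ and of $d\delta T$. So there are a vector-valued 1-form $\alpha$ and a 2-form $\gamma$, both of weight $-1$ and independent of $N$, such that
\begin{equation}\label{VAR}
\delta\hat H[N]=\int N\alpha\cdot\bigl(\delta E-\Phi D\delta A\bigr)+\int N\,d\delta T\wedge\gamma,
\qquad
\Phi=\sum_a\hat\lambda_a\,n_a\otimes n_a .
\end{equation}
The matrix $\Phi$ is symmetric, even where $\Psi$ is not. At this point of phase space we therefore have
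\[
X_{\hat H[N]}=Y_{N\alpha}+X_{T[m_N]},\qquad m_N=-d(N\gamma).
\]
By (\ref{TT}) and (\ref{HT}), the second term is $\Omega$-orthogonal to every $X_{T[m]}$ and to every $X_{\hat H[M]}$. It drops out of the bracket, and (\ref{CRIT}) gives
\begin{equation}\label{ZERO}
\{\hat H[N],\hat H[M]\}=\Omega(Y_{M\alpha},Y_{N\alpha})=0 .
\end{equation}

Finally, let $z$ be arbitrary, with solution $\psi$. By (\ref{HT}) and the Jacobi identity, $\{\hat H[N],\hat H[M]\}$ commutes with every $T[m]$. By locality this includes $m$ of noncompact support. According to (\ref{TANG}), the bracket is then constant along the path $z_{s\psi}$, $0\leq s\leq1$. The path stays in the domain of $\hat h$ when $z$ is close enough to an admissible configuration, because $\psi$ and its derivatives are then small. At the endpoint $z_\psi$ the solution of (\ref{SEVEN}) has $\psi\equiv0$, so (\ref{ZERO}) holds there, and hence at $z$. The remaining brackets follow from the transformation properties of the constraints. We have proved the following.

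\begin{theorem}
Let $z_*$ be admissible near a compact set $\Sigma_0\subset\Sigma$. For all fields which are sufficiently close to $z_*$ there, together with finitely many derivatives, the local constraints $(G,V,\hat h)$ are equivalent to (\ref{CONS}) through (\ref{EQUIV}). For smearing functions supported in $\Sigma_0$ they satisfy, off-shell,
\begin{equation}\label{LIE1}
\begin{aligned}
\{G[\eta],G[\eta']\}&=G[\eta\times\eta'],&\{V[v],G[\eta]\}&=G[L_v\eta],\\
\{V[v],V[w]\}&=V[[v,w]],&\{V[v],\hat H[N]\}&=\hat H[L_vN],\\
\{G[\eta],\hat H[N]\}&=0,&\{\hat H[N],\hat H[M]\}&=0 .
\end{aligned}
\end{equation}
\end{theorem}

\section{Extension to spacetime transformations}

To pass from (\ref{LIE1}) to (\ref{ALG}) we need a Hamiltonian constraint which is canonically conjugate to a clock. By (\ref{HT}), $T$ is not a clock for $\hat h$. We will obtain such a pair on another phase space with the same constraint surface. Condition (\ref{ADM}) is not used in this section.

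\subsection{The eigenframe}

Let $\Gamma$ be the space of fields $(\lambda_a,A^a)$, with $\Psi=\hbox{diag}(\lambda_1,\lambda_2,\lambda_3)$ and the $\lambda_a$ distinct. The action in these variables was written down in \cite{ITA2}. There, as in \cite{ITA}, the connection is then restricted to be diagonal as well. We keep all nine of its components.

Insert $\delta E^a=\delta\lambda_aF^a+\lambda_aD\delta A^a$ in (\ref{SYMP}) and integrate by parts. This gives $\Omega=\int\omega$, where
\begin{equation}\label{OMEGA}
\omega(\delta,\delta')=\sum_aF^a\wedge\bigl(\delta\lambda_a\,\delta'A^a-\delta'\lambda_a\,\delta A^a\bigr)
-D\Psi_{ab}\wedge\delta A^a\wedge\delta'A^b .
\end{equation}
No derivative of a variation appears, so $\omega$ is an antisymmetric $12\times12$ matrix at each point. The same phenomenon occurs in higher-dimensional Chern--Simons theory \cite{BGH}. In Appendix B we show that, where $G=0$, the matrix $\omega$ is invertible if and only if
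\begin{equation}\label{DETA}
A^1\wedge A^2\wedge A^3\neq0 .
\end{equation}
We restrict $\Gamma$ to the open set where (\ref{DETA}) holds and $\omega$ is invertible. Every local functional then has a local Hamiltonian vector field.

On $\Gamma$ equation (\ref{SMEAR}) reads $V[v]=-G[i_vA]$. By (\ref{DETA}), the Gauss law is now equivalent to the diffeomorphism constraint. Also
\begin{equation}\label{K}
X_{H[N]}=NK,\qquad\hbox{where}\quad\omega(\delta,K)=\delta h
\end{equation}
defines $K$ pointwise. Since $\omega(K,K)=0$, the original Hamiltonian constraints already commute on $\Gamma$.

\subsection{A conjugate pair}

Put $T=\lambda_3$ and $\kappa=K(T)$, and restrict further to $\kappa\neq0$. Solve $h=0$ for $\lambda_2$, and replace the lost variable by a scalar density $P$. This is an instance of Gotay's thickening of a presymplectic manifold \cite{GOTAY}. The resulting space $\Gamma_T$ has the twelve fields $(\lambda_1,T,A^a_i,P)$ and the potential
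\begin{equation}
\Theta_T=\int\Bigl(\sum_a\lambda_aF^a\wedge\delta A^a+P\,\delta T\Bigr).
\end{equation}
Its symplectic form is again a pointwise matrix, and this matrix is invertible. To see this, note that the restriction of $\omega$ to the hyperplane $\delta h=0$ has its kernel spanned by $K$. Pairing a null vector of the new matrix with $\partial/\partial P$ gives $\delta T=0$. Pairing it with $K$ gives $\kappa\,\delta P=0$. The null vector is then a multiple of $K$ with $\delta T=0$, so it vanishes.

Write $P[n]=\int nP$ for a function $n$. Substitution in the symplectic form shows that $X_{T[m]}=-m\,\partial/\partial P$, and that $X_{P[n]}=nK/\kappa$ with $\delta P=0$. Hence
\begin{equation}\label{PAIR}
\{T[m],T[m']\}=0,\qquad\{T[m],P[n]\}=\int mn,\qquad\{P[n],P[n']\}=0 .
\end{equation}

These brackets are induced from those of Ashtekar. For small $P$, send $(z,P)$ to the image of $z$ under the time-one flow $\varphi$ of $T[-P]$, which is the local map found in section 2.2. The flows of $T$ commute, so a variation $(\delta z,\delta P)$ is sent to $\varphi_*\delta z-X_{T[\delta P]}$. Since $\varphi$ preserves $\Omega$ and $T$, the form (\ref{SYMP}) pulls back to
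\[
\Omega(\delta z,\delta'z)+\int\bigl(\delta P\,\delta'T-\delta'P\,\delta T\bigr),
\]
which is the symplectic form of $\Gamma_T$. Near $P=0$, then, $\Gamma_T$ is immersed in the Ashtekar phase space as a symplectic submanifold.

We restore the gauge angles by adjoining an $SO(3,C)$-valued field $R$ and its momentum $\pi$. Let $\mathcal Q$ be the resulting space of eighteen fields, with potential
\[
\Theta_T+\int\pi\cdot(\delta R\,R^{-1}).
\]
The basic fields of (\ref{TRANS}) are the functions
\begin{equation}\label{BASIC}
A^R=RA-dR\,R^{-1},\qquad\Psi^R=R\,\hbox{diag}(\lambda_a)\,R^{-1}.
\end{equation}
The functional $\pi[\eta]=\int\eta\cdot\pi$ generates $\delta R=\eta\times R$, which is the gauge transformation of (\ref{BASIC}). It commutes with $T$ and $P$, and $\{\pi[\eta],\pi[\eta']\}=\pi[\eta\times\eta']$. The potential is invariant under spatial diffeomorphisms. Their generator is therefore its value on $L_v$, namely $\int v^iV_i$ with
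\begin{equation}
V_i=-A_i\cdot G+P\,\partial_iT+\pi\cdot(\partial_iR\,R^{-1}).
\end{equation}
The seven constraints on $\mathcal Q$ are $C=(P,V_i,\pi)$.

\subsection{The four-dimensional algebra}

Fix a constant $T_0$ and put $\tau=T_0-T$. Let $p=(\xi^0,\xi^i,\eta)$ be a parameter of (\ref{ALG}), depending on $(t,x)$ and compactly supported in $x$. For real fields $p$ is smooth. For complex fields it is holomorphic in $t$ on a domain containing the values of $\tau$. A bar will denote evaluation at $t=\tau(x)$. We smear the constraints as in \cite{IK}, but with the single gravitational variable $\tau$ in place of four embedding variables:
\begin{equation}\label{Q}
Q[p]=\int\bar p\,C=\int\bigl(\bar\xi^0P+\bar\xi^iV_i+\bar\eta\cdot\pi\bigr).
\end{equation}
Equation (\ref{PAIR}) gives
\begin{equation}\label{TAU}
\{\tau,Q[p]\}=\bar\xi^i\partial_i\tau-\bar\xi^0 .
\end{equation}

The bracket $\{Q[p],Q[p']\}$ has two contributions. With the barred parameters held fixed, it is $C$ smeared with
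\begin{equation}\label{ONE}
\bar\xi^i\partial_i\bar p'-\bar\xi'^i\partial_i\bar p+(0,0,\bar\eta\times\bar\eta'),
\qquad\hbox{where}\quad
\partial_i\bar p=\overline{\partial_ip}+\overline{\partial_tp}\,\partial_i\tau .
\end{equation}
The dependence of the parameters on $\tau$ adds $C$ smeared with
\begin{equation}\label{TWO}
\overline{\partial_tp}\,\{\tau,Q[p']\}-\overline{\partial_tp'}\,\{\tau,Q[p]\}.
\end{equation}
There is no further term, because $\tau$ commutes with itself. Substitute (\ref{TAU}) in (\ref{TWO}) and add (\ref{ONE}). The terms containing $\partial_i\tau$ cancel, and what remains is the value at $t=\tau(x)$ of
\[
\xi^\mu\partial_\mu p'-\xi'^\mu\partial_\mu p+(0,0,\eta\times\eta').
\]
This is the bracket (\ref{ALG}). Parameters independent of $t$ show that all the $Q[p]$ vanish exactly when $C=0$. We have proved the following.

\begin{theorem}
On the phase space $\mathcal Q$ the local functionals (\ref{Q}) satisfy, off-shell,
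\begin{equation}\label{LIE2}
\{Q[p],Q[p']\}=Q\bigl[[p,p']\bigr]
\end{equation}
for all $p,p'$ in $SO(3,C)*Diff$. Their common zero set is the constraint surface $C=0$.
\end{theorem}

By the Jacobi identity, the variations $\delta_p=\{\,\cdot\,,Q[p]\}$ obey $[\delta_p,\delta_{p'}]=-\delta_{[p,p']}$ on every local function, including the basic fields (\ref{BASIC}). These are the commutation relations of \cite{ITA}, now satisfied by canonical transformations.

\section{Relation to general relativity}

Theorem 1 uses the Ashtekar phase space itself. By (\ref{EQUIV}) it changes neither the constraint surface nor the gauge directions. It remains to make the corresponding check for Theorem 2.

By (\ref{DETA}), $C=0$ means that $P=\pi=0$ and $G=0$. The fields (\ref{BASIC}) then solve (\ref{CONS}). Conversely, take a solution of (\ref{CONS}) with distinct eigenvalues. A complex symmetric matrix with distinct eigenvalues has an orthonormal eigenbasis. So if (\ref{DETA}) and $\kappa\neq0$ hold in the eigenframe, the solution is locally of the form (\ref{BASIC}), uniquely up to the signs of the eigenvectors. Evaluated on (\ref{BASIC}), the potential (\ref{SYMP}) is
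\[
\int\sum_a\lambda_aF^a\wedge\delta A^a+\int(RG)\cdot(\delta R\,R^{-1}),
\]
which agrees with the potential of $\mathcal Q$ on $C=0$. The two constraint surfaces are thus locally the same presymplectic manifold.

We can also recover the field equations directly. Put $\mathbb A=A+(i_vA)\,dt$ and $\nu=dt\wedge N$. By (\ref{DETA}), the time component of $\mathbb A$ is arbitrary. The Hamiltonian action on $\Gamma$ becomes
\begin{equation}\label{ACTION}
\int dt\,\Bigl(\int E\cdot\dot A-V[v]-H[N]\Bigr)
=\int\Bigl({1\over2}\sum_a\lambda_a\mathbb F^a\wedge\mathbb F^a-\nu h\Bigr),
\end{equation}
where $\mathbb F$ is the curvature of $\mathbb A$. With $\mathbb E^a=\lambda_a\mathbb F^a$, its equations are $h=0$, $D\mathbb E=0$, and $\mathbb E^a\wedge\mathbb E^a=-2\nu$ for each $a$. The consequence $\mathbb F\times\mathbb E=0$ of $D\mathbb E=0$ reads $(\lambda_a-\lambda_b)\,\mathbb F^a\wedge\mathbb F^b=0$. Hence
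\begin{equation}
\mathbb E^a\wedge\mathbb E^b=-2\nu\,\delta^{ab},\quad D\mathbb E=0,\quad
\mathbb F=\Psi^{-1}\mathbb E,\quad\hbox{tr}\,\Psi^{-1}=-\Lambda .
\end{equation}
For $\nu\neq0$ these are Plebanski's equations. They are equivalent to the complex Einstein equations with cosmological constant, and the tracefree part of $\Psi^{-1}$ is the self-dual Weyl curvature \cite{PLEB,CDJM}. In particular $T$ is a spacetime scalar on solutions.

On a solution, the vector field $\partial_t-v$ is annihilated by the three eigenframe 1-forms $\mathbb A^a$. Hamilton's equations say that the Lie derivative along it is $NK$. Let $U$ be its multiple with $U(T)=1$, and extend $R$ to be constant along $U$. Then $P[n]$ generates $L_{nU}$. On the constraint surface, $Q[p]$ therefore generates (\ref{TRANS}) with vector field $\bar\xi^0U+\bar\xi^i\partial_i$ and gauge parameter $\bar\eta$. On a slice $T=T_0$, in coordinates with $\partial_t=U$ and with the slice at $t=0$, these are simply $\xi$ and $\eta$.

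Next we show that the hypotheses are generic. Consider a point of an Einstein space at which the eigenvalues of $\Psi^{-1}$ are distinct and nonzero, and some eigenvalue has nonzero gradient. Label that one by $3$. Since $\mathbb F^1\wedge\mathbb F^1\neq0$, the 3-form $d\lambda_3\wedge\mathbb F^1$ does not vanish. So (\ref{ADM}) holds on every non-null slice through the point, except for those tangent to the kernel of this 3-form.

For Theorem 2, take $A^a=a_a\,dx^a$ with nonzero constants $a_a$. Take constant real $\lambda_a$, distinct and obeying $h=0$, with $\lambda_3$ the largest. Such data exist for every real $\Lambda$, and they satisfy $G=0$ and (\ref{DETA}). Equation (\ref{K}) gives $K(a_a)/a_a=-(a_1a_2a_3\lambda_a^2)^{-1}$ and
\begin{equation}
\kappa={1\over a_1a_2a_3}\Bigl({\lambda_3-\lambda_1\over\lambda_1^2}+{\lambda_3-\lambda_2\over\lambda_2^2}\Bigr)\neq0 .
\end{equation}
These are Bianchi I data. The conditions are open, so Theorem 2 covers all nearby data on the 3-torus, with or without symmetry. Since $\lambda_3$ varies in time, slightly tilted slices of these spacetimes are also admissible for Theorem 1.

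More generally, the Gauss law is an affine system of rank three for the gradients of $\lambda_1$ and $\lambda_3$. The values of $(\lambda,\partial\lambda,A,B)$ allowed by the constraints therefore form a connected complex manifold. On it $\det A$ and $\kappa$ are meromorphic, and by the example they are not identically zero. The conditions of Theorem 2 hold on an open dense subset of this manifold.

Finally we comment on the signature. For real $A$ and $E$, which describe Riemannian gravity, both constructions are real. On the real Lorentzian phase space, $A$ and $E$ have the brackets used here up to a constant factor $i$. Theorem 1 consequently holds there as well, with a complex-valued constraint $\hat h$.

\section{Conclusion}

In this paper we have shown that the constraints of full vacuum general relativity can be chosen to be local, to generate all gauge directions, and to form a Lie algebra, near generic data of Petrov type I. The Hamiltonian constraint (\ref{HHAT}) commutes with itself on the Ashtekar phase space. The constraints (\ref{Q}) realize the whole of $SO(3,C)*Diff$ on $\mathcal Q$. We have also found a reduced theory of the kind sought in \cite{ITA}. If $\Psi$ is diagonal but the connection is unrestricted, the Hamiltonian constraints commute and the theory is still general relativity.

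The results are infinitesimal, and we make no claim at points where the self-dual Weyl curvature is algebraically special. Theorem 1 concerns regions of $\Sigma$ on which (\ref{ADM}) holds; for real fields on a closed $\Sigma$, this excludes at least the critical points of $\lambda_3$. Two questions remain open. We have not found real generators in Lorentzian signature. Nor have we shown that $\mathcal Q$ is isomorphic to the Ashtekar phase space away from the constraint surface, which would bring (\ref{LIE2}) to the original variables.

\section{Appendix A}

We prove that, at an admissible point, the equations $J_3=J_2=0$ and $dT\wedge J_1=0$ have only the zero solution. Write $F^a=n_a\cdot F$, and let $\theta^a$ be the 1-forms with $F^a\wedge\theta^b=\delta^{ab}d^3x$. At this point
\[
n_b\cdot(E-\lambda_aF)=(\lambda_b-\lambda_a)F^b,\qquad
\theta^2\wedge\theta^3=F^1/\det B,
\]
and $\sigma=c\,n_3\theta^3$ with $c=(\lambda_1-\lambda_3)(\lambda_2-\lambda_3)\det B\neq0$. From (\ref{DEFS}), $S_3=c\,dT\wedge\theta^3$. Also $n_2\cdot D\sigma=(n_2\cdot Dl)\wedge\theta$ with $\theta$ proportional to $\theta^3$, so $S_2\wedge\theta^3=0$. The first two equations are
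\begin{align}
\delta\psi\,S_3+r_{31}(\lambda_1-\lambda_3)F^1+r_{32}(\lambda_2-\lambda_3)F^2-\delta\hat\lambda_3F^3&=0,\label{A1}\\
\delta\psi\,S_2+r_{21}(\lambda_1-\lambda_2)F^1+r_{23}(\lambda_3-\lambda_2)F^3-\delta\hat\lambda_2F^2&=0 .\label{A2}
\end{align}
Wedging (\ref{A2}) with $\theta^3$ gives $r_{23}=0$. Wedging (\ref{A1}) with $\theta^2$ then gives $\delta\psi\,dT\wedge F^1=0$, so $\delta\psi=0$ by (\ref{ADM}). The $F^a$ are independent, and hence $r_{31}=r_{21}=\delta\hat\lambda_3=\delta\hat\lambda_2=0$. The last equation reduces to $\delta\hat\lambda_1\,dT\wedge F^1=0$, so $\delta\hat\lambda_1=0$ as well.

\section{Appendix B}

We prove the criterion (\ref{DETA}), with $\theta^a$ as in Appendix A. In (\ref{OMEGA}) the three variables $\delta\lambda_a$ pair with the three components $F^a\wedge\delta A^a$ (no sum), and with nothing else. So $\omega$ is invertible exactly when its restriction to the six-dimensional space
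\[
\delta\lambda_a=0,\qquad F^a\wedge\delta A^a=0\quad(\hbox{no sum})
\]
is invertible. This space is the direct sum of the variations $\delta A=i_vF$ and the variations $\delta A^a=s_{ab}\theta^b$, with $s$ symmetric and zero on the diagonal.

The 4-form $D\Psi_{ab}\wedge F^a\wedge\alpha^b$ vanishes on $\Sigma$. Contracting it with $v$ and using $G^b=D\Psi_{ab}\wedge F^a$, we obtain
\begin{equation}
\omega(i_vF,\alpha)=-(i_vD\Psi_{ab})\,F^a\wedge\alpha^b+(i_v\alpha)\cdot G .
\end{equation}
Suppose that $G=0$. Since $F^a\wedge i_wF^b$ is antisymmetric in $a$ and $b$, we have $\omega(i_vF,i_wF)=0$. For diagonal $\Psi$ we have $D\Psi_{12}=(\lambda_1-\lambda_2)A^3$, and cyclically. Hence
\begin{equation}
\omega(i_vF,s\theta)=-2\bigl(s_{12}(\lambda_1-\lambda_2)\,i_vA^3+\hbox{cyclic}\bigr)\,d^3x .
\end{equation}
The $6\times6$ matrix has a vanishing diagonal block, so it is invertible exactly when this $3\times3$ pairing is. As the $\lambda_a$ are distinct, that is the case if and only if $A^1,A^2,A^3$ are independent.

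\end{document}
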